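\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Sokal's half-plane conjecture and chromatic roots near the maxmaxflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sokal conjectured that the chromatic roots of a graph of maxmaxflow $\Lambda$
have real part at most $\Lambda$. Bencs, Huizinga and Regts disproved this for
large $\Lambda$. We decide the conjecture for every value of $\Lambda$: it
holds if and only if $\Lambda\leq2$. In fact, for an absolute constant
$\delta>0$ and every $\Lambda\geq3$, there is a series-parallel graph with all
degrees but one at most $\Lambda$ and a chromatic root of real part greater
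than $(1+\delta)\Lambda$.

There are also counterexamples of arbitrarily large girth. For the class of
graphs that we use, the half-plane is replaced near $\Lambda$ by a sector, whose
opening angle is exactly $2\pi/3$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $\ch_G(q)$ for the
\emph{chromatic polynomial} of $G$, which counts proper $q$-colorings when $q$
is a positive integer. Its complex zeros are the \emph{chromatic roots} of $G$.
The \emph{maxmaxflow} of $G$ is the largest number of edge-disjoint paths
between two distinct vertices. It is at most the second-largest degree of $G$.

A graph of maxmaxflow $\Lambda$ can be colored with $\Lambda+1$ colors, so its
integer chromatic roots are at most $\Lambda$. In \cite[Section 9.3]{survey}
Sokal proposed a chain of conjectures that extend this fact beyond the
integers. The weakest says that $\ch_G(q)>0$ for all real $q>\Lambda$. The
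strongest, which we call the \emph{half-plane conjecture}, says that
\[
\ch_G(q)\neq0\quad\text{whenever}\quad\Re q>\Lambda .
\]
Each has weaker versions, in which the maxmaxflow is replaced by the
second-largest degree or by the maximum degree.

For $\Lambda\leq2$ the half-plane conjecture is true. The blocks of $G$ are then
vertices, edges and cycles, so the roots lie in the disc $|q-1|\leq1$, and in
$\{0,1\}$ if $\Lambda\leq1$. Bencs, Huizinga and Regts \cite{bhr} showed that it
is false for all sufficiently large $\Lambda$, already for the second-largest
degree. They also found counterexamples by computer for a range of small values
starting at $4$. As far as we know, the case $\Lambda=3$ and the values between
these two ranges have remained open. We settle all of them.

\begin{theorem}
\label{main}There is a constant $\delta>0$ with the following property. For every
integer $\Lambda\geq3$ there is a series-parallel graph in which all vertices
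but one have degree at most $\Lambda$, and which has a chromatic root $q$ with
$\Re q>(1+\delta)\Lambda$.
\end{theorem}

Here series-parallel means that there is no $K_4$ minor. Our examples belong to
the class $\mathcal{A}_\Lambda$ of graphs $G$ with a vertex $h$, the
\emph{hub}, such that $G-h$ is a forest and every other vertex has degree at
most $\Lambda$ in $G$. These graphs are series-parallel and have maxmaxflow at
most $\Lambda$. They include the leaf-joined trees of Royle and Sokal
\cite{royle}.

Royle and Sokal proved that the chromatic roots of series-parallel graphs of
maxmaxflow $\Lambda\geq2$ satisfy $|q-1|<(\Lambda-1)/\ln2$. They also showed that
for $\Lambda\geq3$ the roots of leaf-joined trees accumulate on the whole circle
$|q-1|=\Lambda-1$. This circle is tangent to the line $\Re q=\Lambda$, so it
gives no counterexample. We obtain Theorem \ref{main} by looking closely at the
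point of tangency.

\begin{theorem}
\label{dense}For every $\theta>0$ and every integer $g\geq1$ there is $\rho>0$
such that the following holds for all $\Lambda\geq3$. If
\[
0<|q-\Lambda|\leq\rho\Lambda^{3-2g}\quad\text{and}\quad
\frac{\pi}{3}+\theta\leq|\arg(q-\Lambda)|\leq\pi-\theta ,
\]
then $q$ is a limit of chromatic roots of graphs in $\mathcal{A}_\Lambda$ of
girth greater than $g$.
\end{theorem}

In particular, for each $\Lambda\geq3$ the half-plane conjecture fails for
graphs of arbitrarily large girth. The angle $\pi/3$ is best possible in this
class.

\begin{theorem}
\label{sector}For every $\Lambda\geq3$ and $\theta>0$ there is $r>0$ such that
no graph in $\mathcal{A}_\Lambda$ has a chromatic root $q$ with
\[
0<|q-\Lambda|<r\quad\text{and}\quad|\arg(q-\Lambda)|\leq\frac{\pi}{3}-\theta .
\]
\end{theorem}

The proof of Theorem \ref{dense} goes as follows. The polynomial $\ch_G$ is
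computed by a recursion along the forest. At $q=\Lambda$ this recursion has a
fixed point with multiplier $-1$. We let $q$ approach $\Lambda$ from the
direction $\eta$ and magnify the neighborhood of the fixed point. In the limit,
the values that the recursion can produce form a closed convex set that contains
the real line and is preserved by the flow of
\[
\dot z=-\eta z-z^{3}.
\]
Such a set is a horizontal strip, and for $\pi/3<|\arg\eta|<\pi$ the only
invariant strip is the whole plane. This makes the values of the recursion
dense, which in turn forces chromatic roots near $q$. The constant $\delta$
comes from a compactness argument and is not explicit.

Several ingredients come from work on the independence polynomial. The
counterexamples of \cite{bhr} rest on the observation that the recursion for
leaf-joined trees is, after a change of variables, the one for independent sets
in trees. Buys \cite{buys} showed that irregular trees produce zeros at
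parameters where the regular recursion is stable. Convexity of the set of
attainable values is central to the large degree limit of Bencs, Buys and Peters
\cite{bbp}. In our limit it is available for every fixed degree, which is why
small $\Lambda$ needs no computation. Covering a disc by contracted copies of
itself is an idea of Bez\'{a}kov\'{a}, Galanis, Goldberg and
\v{S}tefankovi\v{c} \cite{bggs}. Proposition \ref{rigid} is an analogue of a
theorem of de Boer, Buys, Guerini, Peters and Regts \cite{deboer}, and we give
it a direct proof. Theorem \ref{sector} follows the invariant region method of
Peters and Regts \cite{peters}, in the coordinate used by Li, Lu and Yin
\cite{lly}.\bigskip

\noindent\textbf{Remark.} Our graphs need one vertex of large degree. We do not
settle the maximum degree version of the half-plane conjecture, nor Sokal's
conjecture on real roots. Theorem \ref{sector} suggests the following repair of
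the half-plane conjecture.

\begin{problem}
Let $\Lambda\geq3$. Is the sector $|\arg(q-\Lambda)|<\pi/3$ free of chromatic
roots for all graphs of maxmaxflow at most $\Lambda$?
\end{problem}

\section{Preliminaries}

Throughout, $d=\Lambda-1\geq2$. A \emph{gadget} $T$ consists of a rooted tree
and one further vertex, the hub, which is joined to some vertices of the tree.
We require that every tree vertex has at most $d$ neighbors other than its
parent. Let $\widehat{T}$ be $T$ with the edge from the root to the hub added,
if it is not already present. Both $T$ and $\widehat{T}$ belong to
$\mathcal{A}_\Lambda$.

Let $S_T(q)$ count the proper $q$-colorings of $T$ in which the hub and the root
both get color $1$. Let $D_T(q)$ count those in which the hub gets color $1$ and
the root gets color $2$. By symmetry of the colors,
\begin{equation}
\ch_T=q\left(S_T+(q-1)D_T\right),\qquad\ch_{\widehat{T}}=q(q-1)D_T .
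\label{chT}
\end{equation}
If $T_1,\ldots,T_k$ are the gadgets rooted at the children of the root, then
\begin{equation}
D_T=\prod_{i=1}^{k}\left(S_{T_i}+(q-2)D_{T_i}\right),\qquad
S_T=\prod_{i=1}^{k}(q-1)D_{T_i},
\label{SD}
\end{equation}
except that $S_T=0$ when the root is adjacent to the hub. In particular $S_T$
and $D_T$ are polynomials. We call $x_T=S_T/D_T$ the \emph{ratio} of $T$.

For $1\leq k\leq d$, the \emph{join} $[T_1,\ldots,T_k]$ is obtained by
identifying the hubs of the $T_i$ and attaching their roots to a new root. By
(\ref{SD}),
\begin{equation}
x_{[T_1,\ldots,T_k]}=\prod_{i=1}^{k}f(x_{T_i}),\qquad\text{where}\quad
f(x)=f_q(x)=\frac{q-1}{x+q-2}.
\label{join}
\end{equation}
The \emph{trivial gadget} $O$ has two vertices and no edge, so $x_O=1$, and
$f(1)=1$. Let $P_\ell$ be the path with $\ell$ edges from the root to the hub.
Then $x_{P_1}=0$ and $P_{\ell+1}=[P_\ell]$, and induction gives
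\begin{equation}
x_{P_\ell}=1+\frac{q}{(1-q)^{\ell}-1}.
\label{path}
\end{equation}

Fix $g\geq1$. Let $\mathcal{G}$ be the smallest family of gadgets that contains
$O$ and $P_g$ and is closed under joins. If $T\in\mathcal{G}$, then every cycle
of $T$ or $\widehat{T}$ passes through the hub and contains a copy of $P_g$. So
both graphs have girth greater than $g$. Let $\mathcal{R}$ be the closure of the
set of chromatic roots of the graphs $T$ and $\widehat{T}$ with
$T\in\mathcal{G}$.

If $q$ is non-real and $q\notin\mathcal{R}$, then (\ref{chT}) shows that
$D_T(q)\neq0$ and $x_T(q)\neq1-q$ for all $T\in\mathcal{G}$. Since
$D_{[T]}(q)\neq0$, we also have $x_T(q)\neq2-q$. For such $q$ we put
\[
V(q)=\left\{x_T(q)\mid T\in\mathcal{G}\right\}.
\]

We use the theorems of Rouch\'{e} and Hurwitz, and Montel's theorem that
holomorphic functions omitting $0$ and $1$ form a normal family. We also need
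the following consequence of the classification of self-maps of hyperbolic
surfaces \cite[Theorem 5.2]{milnor}.

\begin{lemma}
\label{twofixed}Let $\Omega$ be a connected open subset of the Riemann sphere
that omits at least three points. If a holomorphic map $\Omega\to\Omega$ has two
distinct fixed points, then some iterate of it is the identity.
\end{lemma}

\section{From dense ratios to chromatic roots}

In this section we show that the ratios can not be dense at a parameter that is
far from all roots.

\begin{proposition}
\label{rigid}If $q_0$ is non-real and $q_0\notin\mathcal{R}$, then $V(q_0)$ is
not dense in $\mathbb{C}$.
\end{proposition}

\noindent\textbf{Proof.} Suppose that it is dense. Let $U$ be a disc around
$q_0$ that avoids $\mathcal{R}$ and the real line. For $T\in\mathcal{G}$ the
function $x_T+q-1$ is holomorphic on $U$ and omits $0$ and $1$, so the $x_T$
form a normal family. Let $\mathcal{F}$ be the set of holomorphic functions on
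$U$ that are locally uniform limits of such ratios. By density and normality,
every complex number is the value at $q_0$ of a member of $\mathcal{F}$.

By Hurwitz's theorem, a member of $\mathcal{F}$ that equals $1-q$ at one point
equals it identically. The same holds for $2-q$. Hence
\[
\mathcal{Y}=\left\{q\mapsto f_q(x(q))\mid x\in\mathcal{F},\ x(q_0)\neq2-q_0\right\}
\]
consists of holomorphic functions without zeros. Their values at $q_0$ cover
$\mathbb{C}\setminus\{0\}$. Joins of one and of two gadgets show that
$\mathcal{Y}\subseteq\mathcal{F}$ and that $yy'\in\mathcal{F}$ for all
$y,y'\in\mathcal{Y}$.

\medskip\noindent\textbf{Claim 1.} A member of $\mathcal{F}$ is determined by
its value at $q_0$.

Let $y,y'\in\mathcal{Y}$ agree at $q_0$. Choose $y''\in\mathcal{Y}$ with
$y(q_0)y''(q_0)=1-q_0$. Then $yy''$ and $y'y''$ are both identically $1-q$, so
$y=y'$. As $f_q$ is injective, this proves the claim for all values other than
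$2-q_0$. For that value it follows from Hurwitz's theorem.

\medskip\noindent\textbf{Claim 2.} A member of $\mathcal{F}$ whose value at
$q_0$ has modulus $1$ is constant.

Write $y_c$ for the member of $\mathcal{F}$ with value $c$ at $q_0$. For
$c\neq0$ it lies in $\mathcal{Y}$, so $y_cy_{c'}=y_{cc'}$ for nonzero $c,c'$.
Also $y_1=x_O=1$. If $c^m=1$, then $y_c^m=1$, and so $y_c$ is the constant $c$.
Since $\mathcal{F}$ is closed, it contains every constant of modulus $1$. Claim 2
now follows from Claim 1.

\medskip Let $c=(q_0-2)/(\overline{q_0}-2)$. Then $|c|=1$, $c\neq1$ and
$|c+q_0-2|=|q_0-1|$. So the function
\[
q\mapsto f_q(c)=\frac{q-1}{q-2+c}
\]
belongs to $\mathcal{F}$ and has modulus $1$ at $q_0$. It is not constant,
because $c\neq1$. This contradicts Claim 2. $\square$

\section{Roots beyond the half-plane}

In this section we prove Theorems \ref{dense} and \ref{main}. Put
\[
\kappa=\frac{d^2-1}{12d^2}\in\left[\frac{1}{16},\frac{1}{12}\right),\qquad
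F(x)=f(x)^d,
\]
and write a parameter $q\neq\Lambda$ as
\begin{equation}
q=\Lambda+d\kappa\eps^2\eta,\qquad\eps>0,\quad|\eta|=1.
\label{param}
\end{equation}

\begin{lemma}
\label{expand}As $\eps\to0$, we have
\begin{align}
f(1+\eps z)^k f(1+\eps w)^{d-k}
&=1-\eps\left(\frac{k}{d}z+\frac{d-k}{d}w\right)+O(\eps^2),\label{linear}\\
F(F(1+\eps z))
&=1+\eps\left(z-2\kappa\eps^2(\eta z+z^3)+O(\eps^3)\right).\label{cubic}
\end{align}
The error terms are uniform in $d$, $\eta$ and $0\leq k\leq d$, for $z$ and $w$
in a bounded set.
\end{lemma}

\noindent\textbf{Proof.} Let
$\mu=d/(q-1)=1-\kappa\eps^2\eta+O(\eps^4)$. Then $f(1+u)=(1+\mu u/d)^{-1}$, and
taking logarithms gives (\ref{linear}). Next, $F(1+u)=1+F_0(\mu u)$, where
\[
F_0(u)=\left(1+\frac{u}{d}\right)^{-d}-1
=-u+\frac{d+1}{2d}u^2-\frac{(d+1)(d+2)}{6d^2}u^3+O(u^4).
\]
The functions $F_0$ are bounded on the unit disc uniformly in $d$, so the error
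is uniform. Since
\[
\left(\frac{d+1}{2d}\right)^2-\frac{(d+1)(d+2)}{6d^2}=\kappa ,
\]
we get $F_0(F_0(u))=u-2\kappa u^3+O(u^4)$. For $u=O(\eps)$ we have
$F_0(\mu u)=F_0(u)+\kappa\eps^2\eta u+O(\eps^4)$. Applying this twice gives
(\ref{cubic}). $\square$\bigskip

\noindent\textbf{The scaling limit.} Consider a sequence of pairs $(d_n,q_n)$
with $d_n\geq2$ and $q_n$ non-real, and define $\eps_n$ and $\eta_n$ by
(\ref{param}). We call it a \emph{bad sequence} if
\begin{itemize}
\item $\eps_nd_n^{\,g-1}\to0$;
\item $\eta_n\to\eta=a+ib$, where $b\neq0$ and $a<|b|/\sqrt{3}$;
\item $q_n$ is not in the set $\mathcal{R}$ that belongs to $d_n$.
\end{itemize}
Our aim is to show that there is no bad sequence. Given one, let
\[
Z_n=\left\{z\in\mathbb{C}\mid1+\eps_nz\text{ is in the closure of }V(q_n)\right\}.
\]
This is a closed set containing $0$. We pass to a subsequence along which
$\lfloor d_n/2\rfloor/d_n$ tends to some $\tau\in[1/3,1/2]$, and along which the
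functions $\mathrm{dist}(\cdot,Z_n)$ converge locally uniformly. This is
possible by the Arzel\`{a}--Ascoli theorem. Let $K$ be the zero set of the
limit function. Then $K$ is closed, every point of $K$ is a limit of points
$z_n\in Z_n$, and every accumulation point of such a sequence lies in $K$. We
often omit the index $n$.

\begin{lemma}
\label{plane}For a bad sequence we have $K=\mathbb{C}$.
\end{lemma}

\noindent\textbf{Proof.} We establish three properties of $K$.

\medskip\noindent\textbf{Claim 1.} The set $K$ is convex and $K=-K$.

Let $z,w\in K$. Joining $d$ copies of one gadget and using (\ref{linear}) gives
$-z\in K$. Joining $\lfloor d/2\rfloor$ copies of one gadget with
$\lceil d/2\rceil$ copies of another gives $-(\tau z+(1-\tau)w)\in K$. So
$\tau z+(1-\tau)w\in K$, and a closed set with this property is convex.

\medskip\noindent\textbf{Claim 2.} The set $K$ contains the real line.

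Fix $R>0$ and let $n$ be large. Let $\ell$ be the least positive integer with
$d^{-\ell}\leq R\eps$. Since $\eps d^{\,g-1}\to0$, we have $\ell\geq g$, so
$P_\ell\in\mathcal{G}$. Put $k=\lfloor R\eps d^{\ell}\rfloor$. Then $1\leq k<d$
and
\[
R\eps/2\leq kd^{-\ell}\leq R\eps .
\]
We have $q-1=d(1+O(\eps^2))$ and $\ell=O(\ln(1/\eps))$. So (\ref{path}) gives
\[
x_{P_{\ell+1}}=1+(-1)^{\ell+1}\frac{d+1}{d}\,d^{-\ell}\,(1+o(1)).
\]
The join of $k$ copies of $P_\ell$ has ratio $(x_{P_{\ell+1}})^k$. This equals
$1+\eps z_n$, where $z_n$ is within $o(1)$ of a real number of modulus between
$R/2$ and $3R/2$. Hence $K$ contains a real number of modulus at least $R/2$. As
$R$ is arbitrary, Claim 2 follows from Claim 1.

\medskip\noindent\textbf{Claim 3.} If $z(t)$ solves $\dot z=-\eta z-z^3$ and
$z(0)\in K$, then $z(t)\in K$ for all small $t>0$.

Choose $z_n\in Z_n$ tending to $z(0)$. By (\ref{cubic}), the map $F\circ F$ acts
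in the coordinate $z$ as one step of Euler's method for the equation. The step
size is $2\kappa\eps^2$, and the error is $o(\eps^2)$, uniformly on bounded sets.
So after $\lfloor t/(2\kappa\eps^2)\rfloor$ steps from $z_n$ we reach
$z(t)+o(1)$. All these iterates lie in $Z_n$, because $F$ corresponds to joining
$d$ copies of a gadget. Claim 3 follows.

\medskip A closed convex set that contains the real line is invariant under real
translations. So if $K\neq\mathbb{C}$, then $K=\{|\Im z|\leq H\}$ for some
$H\geq0$. By Claim 3, the vector field does not point upwards at any point
$s+iH$. This says that
\[
-aH-bs-3Hs^2+H^3\leq0\quad\text{for all real }s.
\]
For $H=0$ this is impossible, because $b\neq0$. For $H>0$ we take $s=-b/(6H)$
and obtain
\[
a\geq H^2+\frac{b^2}{12H^2}\geq\frac{|b|}{\sqrt{3}},
\]
contrary to the choice of $\eta$. $\square$\bigskip

So far we can only approximate the points of the plane, with an error that
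tends to zero with $\eps$. The next lemma removes the error on a disc.

\begin{lemma}
\label{disc}For a bad sequence and all large $n$, the set $Z_n$ contains the disc
$B=\{|z|\leq2\}$.
\end{lemma}

\noindent\textbf{Proof.} Let $k=\lfloor d/2\rfloor$ and define $J_w(z)$ by
\[
1+\eps J_w(z)=f(1+\eps z)^kf(1+\eps w)^{d-k}.
\]
By (\ref{linear}) we have $J_w(z)=-\tau z-(1-\tau)w+o(1)$, uniformly for
$|z|,|w|\leq5$. If such $z$ and $w$ lie in $Z_n$, then so does $J_w(z)$. By
Cauchy's estimate, $|J_w'(z)|\leq2/3$ for $|z|\leq3$ and $|w|\leq5$ when $n$ is
large.

Let $\sigma=\max_{\zeta\in B}\mathrm{dist}(\zeta,Z_n)$. By Lemma \ref{plane} we
may assume $\sigma\leq1$. Given $\zeta\in B$, the same lemma provides
$w\in Z_n$ within $o(1)$ of $-\zeta/(1-\tau)$, uniformly in $\zeta$. Then
$J_w(z)-\zeta=-\tau z+o(1)$, so by Rouch\'{e}'s theorem $J_w(z)=\zeta$ for some
$z\in B$. Take $z'\in Z_n$ with $|z-z'|\leq\sigma$. Then $J_w(z')\in Z_n$ and
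$|J_w(z')-\zeta|\leq2\sigma/3$. Hence $\sigma\leq2\sigma/3$, that is,
$\sigma=0$. Since $Z_n$ is closed, it contains $B$. $\square$

\begin{proposition}
\label{nobad}There is no bad sequence.
\end{proposition}

\noindent\textbf{Proof.} Suppose that there is one, and fix a large $n$. The
polynomial $\eta z+z^3$ has three distinct zeros in the closed unit disc. By
(\ref{cubic}) and Rouch\'{e}'s theorem, $F\circ F$ has three distinct fixed
points in the disc $W=\{|x-1|<2\eps\}$. Regard $F$ as a map of the Riemann
sphere, and let $\Omega$ be the union of the images of $W$ under the iterates of
$F\circ F$, including $W$ itself. This set is open, and it is connected because
all the images contain the fixed point $1$. The map $F\circ F$ sends $\Omega$
into itself.

As $F$ is a rational map of degree $d\geq2$, no iterate of $F$ is the identity on
an open set. So by Lemma \ref{twofixed}, $\Omega$ omits at most two points. The
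closure of $V(q_n)$ in the sphere is invariant under $F$, and it contains $W$ by
Lemma \ref{disc}. Thus it contains $\Omega$, and $V(q_n)$ is dense. This
contradicts Proposition \ref{rigid}. $\square$\bigskip

We can now derive the first two theorems, which we recall.

\begingroup
\def\thetheorem{\ref{dense}}
\begin{theorem}
For every $\theta>0$ and every integer $g\geq1$ there is $\rho>0$ such that the
following holds for all $\Lambda\geq3$. If
\[
0<|q-\Lambda|\leq\rho\Lambda^{3-2g}\quad\text{and}\quad
\frac{\pi}{3}+\theta\leq|\arg(q-\Lambda)|\leq\pi-\theta ,
\]
then $q$ is a limit of chromatic roots of graphs in $\mathcal{A}_\Lambda$ of
girth greater than $g$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} Suppose that the statement fails for $\rho=1/n$, with
parameters $\Lambda_n=d_n+1$ and $q_n$. Then $q_n$ is non-real and lies outside
the corresponding set $\mathcal{R}$. By (\ref{param}),
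\[
\eps_n^2d_n^{\,2g-2}\leq\frac{16}{n}\left(\frac{d_n}{\Lambda_n}\right)^{2g-3}
\leq\frac{24}{n}.
\]
Along a subsequence, $\eta_n$ tends to some $\eta=a+ib$ with
$\pi/3<|\arg\eta|<\pi$. This means that $b\neq0$ and $a<|b|/\sqrt{3}$. So we
have a bad sequence, contradicting Proposition \ref{nobad}. $\square$

\begingroup
\def\thetheorem{\ref{main}}
\begin{theorem}
There is a constant $\delta>0$ with the following property. For every integer
$\Lambda\geq3$ there is a series-parallel graph in which all vertices but one
have degree at most $\Lambda$, and which has a chromatic root $q$ with
$\Re q>(1+\delta)\Lambda$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} Take $\rho$ from Theorem \ref{dense} with $g=1$ and
$\theta=\pi/12$. For every $\Lambda\geq3$, the point
$\Lambda(1+\rho e^{5\pi i/12})$ is a limit of chromatic roots of graphs in
$\mathcal{A}_\Lambda$. Since $\cos(5\pi/12)>1/4$, we can take $\delta=\rho/4$.
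$\square$

\section{The zero-free sector}

In this section we prove Theorem \ref{sector}. We fix $\Lambda$ and
$0<\theta\leq\pi/3$, and all implied constants may depend on them. The idea is
to extend the invariant strip of the differential equation to an invariant
region for the recursion itself.

For $q$ near $\Lambda$ put
\[
\lambda=\frac{(q-1)^d}{(q-2)^{d+1}},\qquad
\Psi_q(\psi)=\operatorname{arsinh}\frac{\sqrt{\lambda}}{\cosh^d\psi},\qquad
\psi_q=\operatorname{arsinh}\frac{1}{\sqrt{q-2}},
\]
with principal branches. The function $\Psi_q$ is even and holomorphic near the
real line, and it fixes $\psi_q$. If $x=(q-2)\sinh^2\psi$, then
\begin{equation}
f(x)=\frac{q-1}{(q-2)\cosh^2\psi},\qquad
f(x)^d=(q-2)\sinh^2\Psi_q(\psi).
\label{coord}
\end{equation}
Differentiation gives
\begin{equation}
\Psi_q'(\psi)=-d\tanh\psi\,\tanh\Psi_q(\psi),\qquad
\Psi_q'(\psi_q)=-\frac{d}{q-1}.
\label{deriv}
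\end{equation}
Write $\Psi=\Psi_\Lambda$ and $s_*=\psi_\Lambda$.

\begin{lemma}
\label{contract}We have $|\Psi'(s)|<1$ for all real $s\neq\pm s_*$. Moreover, for
some $\gamma>0$,
\[
\Psi(s_*+w)=s_*-w+\gamma w^3+O(w^4).
\]
\end{lemma}

\noindent\textbf{Proof.} We have $\Psi'(0)=0$, and by evenness we may assume
$s>0$. Put $X=\tanh^2s$ and $Y=\tanh^2\Psi(s)$. Then $\Psi'(s)^2=d^2XY$ and
$Y/(1-Y)=\lambda(1-X)^d$. Thus $Y$ is a decreasing function of $X$, and the
derivative of $\ln(XY)$ with respect to $X$ is
\[
\frac{1-X-d\cdot X(1-Y)}{X(1-X)}.
\]
The numerator has negative derivative. It vanishes at $s=s_*$, where $X=Y=1/d$.
So $|\Psi'|$ has a unique maximum on $(0,\infty)$, this maximum is
non-degenerate, and $\Psi'(s_*)=-1$. $\square$\bigskip

We now rescale the parameter and write
\[
q=\Lambda+d\gamma\eps^2\eta,\qquad\eta=a+ib,\quad|\eta|=1,\quad
|\arg\eta|\leq\frac{\pi}{3}-\theta .
\]
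Then $a>1/2$, and $3a^2-b^2$ is bounded below by a positive constant. Let
$\alpha=\arg\psi_q$, so that $\alpha=O(\eps^2)$. Define
\[
\Phi(z)=e^{-i\alpha}\Psi_q(e^{i\alpha}z),\qquad z_*=|\psi_q|=s_*+O(\eps^2).
\]
The function $\Phi$ is even, and $z_*$ is a real fixed point of it. Put
$H=\sqrt{a/2}$ and $L=1+\Psi(0)$, and consider the rectangle
\[
Q=\left\{s+it\mid|s|\leq L,\ |t|\leq H\eps\right\}.
\]
It contains $0$ and $z_*$. On a fixed neighborhood of $[-L,L]$ we have
$\Phi=\Psi+O(\eps^2)$.

\begin{lemma}
\label{invariant}For all small $\eps$ we have $\Phi(Q)\subseteq Q$.
\end{lemma}

\noindent\textbf{Proof.} Let $z=s+it\in Q$, where we may assume $s\geq0$. Since
$0<\Psi\leq\Psi(0)$ on the real line, we have $|\Re\Phi(z)|\leq L$. It remains to
bound the imaginary part. Let $\beta>0$ be a small constant, chosen below. If
$|s-s_*|\geq\beta$, then by Lemma \ref{contract}
\[
|\Im\Phi(z)|\leq|\Psi'(s)|H\eps+O(\eps^2)<H\eps .
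\]

Now let $|s-s_*|<\beta$. Here $\Re\Phi'<0$, so $\Im\Phi(s+it)$ decreases in $t$.
It is therefore enough to prove that $\Im\Phi\geq-H\eps$ for $t=H\eps$, and that
$\Im\Phi\leq H\eps$ for $t=-H\eps$. Put $w=z-z_*$. By (\ref{deriv}) we have
$\Phi'(z_*)=-1+\gamma\eps^2\eta+O(\eps^4)$. Comparing $\Phi$ at $z_*$ with $\Psi$
at $s_*$, we get
\[
\Phi(z)=z_*-w+\gamma\eps^2\eta w+\gamma w^3+E(w)+O(\eps^4|w|+\eps^2|w|^2).
\]
Here $E(w)=O(w^4)$ is the remainder in Lemma \ref{contract}. It is real for real
$w$, so $\Im E(w)=O(\eps|w|^3)$. Write $w=\pm\eps(\sigma+iH)$ with $\sigma$ real.
Using $|w|=O(\beta+\eps)$ and $aH-H^3=H^3$, we obtain
\[
\pm\Im\Phi(z)=-H\eps+\gamma\eps^3\left(3H\sigma^2+b\sigma+H^3\right)
+O\left((\beta+\eps)\eps^3(1+\sigma^2)\right),
\]
where the implied constant does not depend on $\beta$. The quadratic polynomial
in $\sigma$ has discriminant $b^2-3a^2$. So it is at least $c(1+\sigma^2)$ for a
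constant $c>0$. If $\beta$ and then $\eps$ are small enough, this gives
$\pm\Im\Phi(z)\geq-H\eps$, as required. $\square$\bigskip

The children of a vertex contribute additively in the coordinate
\[
M(z)=2\ln\cosh(e^{i\alpha}z).
\]
The next lemma allows us to replace them by their average.

\begin{lemma}
\label{convex}For all small $\eps$ the set $M(Q)$ is convex.
\end{lemma}

\noindent\textbf{Proof.} For $z,z'\in Q$ we have $M(z)=M(z')$ if and only if
$z'=\pm z$. So $M(Q)$ is bounded by a Jordan curve, made of the images of the
right side and the top side of $Q$. The two arcs meet at interior angles of
$\pi/2$. It suffices to show that both have positive curvature when they are
traversed counterclockwise.

The image of a segment with direction $v$ has curvature of the same sign as
$\Im(vM''/M')$. On $Q\setminus\{0\}$ we have
\[
\frac{M''(z)}{M'(z)}=\frac{2e^{i\alpha}}{\sinh(2e^{i\alpha}z)}
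=\frac{2}{\sinh2z}+O(\eps^2),
\]
uniformly, because the two fractions have the same residue at $0$. On the right
side $v=i$, and $\Re(M''/M')$ is close to $2/\sinh2L>0$. On the top side $v=-1$,
and
\[
-\Im\frac{M''(z)}{M'(z)}=\frac{2\cosh2s\,\sin2H\eps}{|\sinh2z|^2}+O(\eps^2).
\]
The first term is at least a positive constant times $\eps$, so the sum is
positive. $\square$

\begingroup
\def\thetheorem{\ref{sector}}
\begin{theorem}
For every $\Lambda\geq3$ and $\theta>0$ there is $r>0$ such that no graph in
$\mathcal{A}_\Lambda$ has a chromatic root $q$ with
\[
0<|q-\Lambda|<r\quad\text{and}\quad|\arg(q-\Lambda)|\leq\frac{\pi}{3}-\theta .
\]
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} Let $\eps$ be small. We show by induction on the number
of vertices that every gadget $T$ satisfies $D_T(q)\neq0$ and
\begin{equation}
x_T(q)=(q-2)\sinh^2(e^{i\alpha}z)\quad\text{for some }z\in Q.
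\label{hyp}
\end{equation}
For the trivial gadget take $z=z_*$. In general, let $z_1,\ldots,z_k\in Q$
correspond to the children of the root. Then
$x_{T_i}+q-2=(q-2)\cosh^2(e^{i\alpha}z_i)\neq0$, so $D_T(q)\neq0$ by (\ref{SD}).
If the root is adjacent to the hub, then (\ref{hyp}) holds with $z=0$. Otherwise
put $z_{k+1}=\cdots=z_d=z_*$. This amounts to adding factors $f(1)=1$ to the
product in (\ref{join}). By Lemma \ref{convex} there is $z\in Q$ with
\[
M(z)=\frac{M(z_1)+\cdots+M(z_d)}{d}.
\]
Now (\ref{coord}) gives $x_T(q)=(q-2)\sinh^2(e^{i\alpha}\Phi(z))$, and
$\Phi(z)\in Q$ by Lemma \ref{invariant}. This completes the induction.

By (\ref{hyp}), $x_T(q)$ is within $O(\eps)$ of the half-line $[0,\infty)$.
Therefore $S_T+(q-1)D_T=D_T\cdot(x_T+q-1)$ does not vanish at $q$.

Finally, let $G\in\mathcal{A}_\Lambda$ have hub $h$. Root each component of
$G-h$ at a vertex that has at most one neighbor in that component. Since
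$d\geq2$, each component together with $h$ is a gadget. If these gadgets are
$T_1,\ldots,T_m$, then
\[
\ch_G(q)=q\prod_{j=1}^{m}\left(S_{T_j}(q)+(q-1)D_{T_j}(q)\right)\neq0.\quad\square
\]

\end{document}
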